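# Dynamic duality and the linear resistance of the three dimensional London lattice superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Monte Carlo resistance of the London lattice model equals that of a network of resistively shunted junctions, up to explicit factors independent of the system size and the screening length. A renormalization group analysis of the network identifies the dynamical exponent of the unscreened model as the weak scaling exponent of model E, $z=2-\frac23\epsilon+0.107\epsilon^2+\dots$ in $d=4-\epsilon$ dimensions. This is not identically $d/2$, but it is close to $3/2$ for $d=3$. We also prove, with no scaling assumption, that the resistivity tends to zero at the equilibrium transition.

---

Near a superconducting transition the conductivity is expected to grow as $\xi^{z+2-d}$, where $\xi$ is the correlation length and $z$ the dynamical exponent [1]. For the vortex loops of the unscreened London lattice model (LLM), Weber and Jensen measured $z=1.51\pm0.03$ [2]. They concluded that the LLM has the critical dynamics of the $XY$ model, with the value $d/2$ of model E [3]. Lidmar *et al.* found $z=1.45\pm0.05$ [4]. They pointed out that the agreement is puzzling, since the LLM has no propagating mode, and asked how the dynamics of the vortex and phase representations are related.

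Later simulations of resistively shunted junctions (RSJ) gave $z=1.46\pm0.06$, which suggested a common universality class [5]. A phenomenological loop theory gives $1.44$ [6]. Scaling and duality arguments have been offered for exactly $3/2$ [7,8]. Reference [7] also argues that Monte Carlo time differs from physical time by a power of the system size.

In this paper we answer the question of Ref. [4] by extending the Villain duality [9] to the dynamics. The main result is Eq. (6): the LLM and an RSJ network have the same resistance and relaxation time, up to constants. We then compare both with model E in Eq. (11), calculate $z$ in Eqs. (17) and (18), and show in Eq. (19) that the resistivity vanishes at $T_c$. Equations (6), (11) and (19) are theorems. The calculation of $z$ is perturbative and makes the usual assumption of universality.

The model lives on a periodic cubic lattice of side $L$. Let $n_e\in\mathbb Z$ be the net number of elementary vortex loops that have been added around the bond $e$. The vortex line variables are $q=\operatorname{curl}n$, and in the units of Ref. [2]

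$$H=4\pi^2\,q\cdot(-\Delta+\lambda^{-2})^{-1}q .\tag{1}$$

We put $K=2/T$, and take $\lambda=\infty$ unless stated otherwise. As in Ref. [4], and as the static duality requires, $q$ takes all integer values; Ref. [2] truncated it at $|q|\le1$. Each move $n\to n\pm\delta_e$ is tried at unit rate and accepted with the Metropolis probability. Heat bath rates change the constants below by at most a factor 2.

Let $a$ be the field equal to 1 on the $x$ bonds and 0 on the others. The voltage is $\dot A/L^2$, with $A=2\pi\,a\cdot n$. The Nyquist formula for the resistance $R$ gives

$$\rho=LR=\frac{D}{TL^3},\qquad D=\lim_{t\to\infty}\frac{\langle[A(t)-A(0)]^2\rangle}{2t}.\tag{2}$$

At $T_c$ the exponent is defined by $R\sim L^{-z}$.

The generator $\mathcal L$ has the Dirichlet form

$$\mathcal E(F)=\frac1Z\sum_{q,e}\min[\Pi(n),\Pi(n+\delta_e)]\,[F(n+\delta_e)-F(n)]^2,$$

where $\Pi\propto e^{-H/T}$ and $Z=\sum_q\Pi$. The increment of $A$ is a martingale plus the time integral of the drift $b=\mathcal LA$. The increment is odd under time reversal and the integral is even, so the two are uncorrelated. This gives the standard formulas [10]

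$$D=\mathcal E(A)-\lim_{s\downarrow0}\langle b\,(s-\mathcal L)^{-1}b\rangle=\inf_f\mathcal E(A+f),\tag{3}$$

where $f$ runs over functions of $q$. The longest relaxation time is $\tau=\sup_f\operatorname{Var}f/\mathcal E(f)$.

We next define the junction network. The phase differences $u_e$ lie in the space $\mathcal C$ of curl free bond fields. These are lattice gradients $\nabla\theta$ plus uniform twists. We write $P$ for the orthogonal projection on $\mathcal C$, and $\partial G\in\mathcal C$ for the gradient of a function $G(u)$. Fields that differ by an element of $2\pi\Lambda$ are identified, where $\Lambda$ is the lattice of integer fields in $\mathcal C$. The junctions have the Villain energy

$$U=-\sum_e\ln v(u_e),\qquad v(t)=\sum_{k\in\mathbb Z}e^{-K(t-2\pi k)^2/2},$$

and carry supercurrents $I_e=\partial U/\partial u_e$. With unit white noises $\eta_e$, the equation of motion is

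$$\dot u=P(-I+\sqrt2\,\eta).\tag{4}$$

It says that the sum of the normal current, supercurrent and noise current obeys Kirchhoff's law in an open circuit. This is RSJ dynamics with a fluctuating twist [11]. Equations (2) and (3) hold with

$$A=a\cdot u,\qquad \mathcal E_J(G)=\langle|\partial G|^2\rangle ,\tag{5}$$

and define $\rho_J$ and $\tau_J$. The choice $f=0$ shows that $\rho_J\le1/T$.

Our main result is that, for every $L$ and $T$,

$$\boxed{\;\frac{\rho_J}{c_1}\le\rho\le c_2\,\rho_J,\qquad \tau\le c_1\tau_J+\gamma,\qquad \tau_J\le c_2\tau+\frac1K\;}\tag{6}$$

where

$$\gamma=(1-e^{-2\pi^2K})^{-2},\qquad c_1=(2\pi K\gamma)^2,\qquad c_2=\frac{4\pi^2\bar v}{\min v},$$

and $\bar v=(2\pi K)^{-1/2}$ is the mean of $v$. At $T=6\approx T_c$ this gives $0.22\le\rho/\rho_J\le71$ for all sizes.

The proof uses the joint weight

$$W(u,n)=e^{-K|u-2\pi n|^2/2},\qquad u\in\mathcal C,$$

which Garban and Sepúlveda used to sample the Coulomb gas locally [12]. Its sum over $n$ is $e^{-U}$. Its integral over $u$ can be taken as $\Pi(n)$, because $|(1-P)n|^2=q\cdot(-\Delta)^{-1}q$. We transfer trial functions between the two models by conditional averages.

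The weight is invariant under $(u,n)\to(u+2\pi m,n+m)$ for $m\in\Lambda$. In either model, the trial functions $A+f$ are exactly the functions that change by $2\pi a\cdot m$ under this shift. Conditional averaging preserves this property, and it also preserves invariance under the shift. It therefore suffices to compare the Dirichlet forms.

First let $G(u)$ be given. For a real bond field $y$, let $F(y)=\langle G\rangle_y$ be its average with the weight $W(u,y)$. This weight is a Gaussian of fixed covariance centered at $2\pi Py$. Hence

$$F(n+\delta_e)-F(n)=2\pi\int_0^1\langle(\partial G)_e\rangle_{n+t\delta_e}\,dt .$$

The function $\ln\Pi(y)$ is concave, so $\min[\Pi(n),\Pi(n+\delta_e)]\le\Pi(n+t\delta_e)$. The Schwarz inequality now gives

$$\mathcal E(F)\le\frac{4\pi^2}{Z}\sum_{q,e}\int_0^1\!dt\int_{\mathcal C}du\;W(u,n+t\delta_e)\,(\partial G)_e^2 .$$

By shift invariance we may instead sum over all $n$ and integrate $u$ over one period cell. The sum over $n$ and the integral over $t$ turn $W$ into $e^{-U}\bar v/v(u_e)$. Thus

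$$\mathcal E(F)\le c_2\,\mathcal E_J(G).\tag{7}$$

Conversely, let $F(n)$ be given and put $G(u)=\langle F\rangle_u$. At fixed $u$ the $n_e$ are independent. Each has a law $\pi_k\propto e^{-2\pi^2K(k-y)^2}$, and for every $y$ and $h$

$$\operatorname{Var}_\pi h\le\gamma\sum_k\min(\pi_k,\pi_{k+1})\,(h_{k+1}-h_k)^2 .\tag{8}$$

To see this, shift $k$ so that $|y|\le\frac12$. For $k\ge j\ge1$ we have $\pi_k\le e^{-4\pi^2K(k-j)}\pi_j$, and so

$$\sqrt{\pi_k}\,|h_k-h_0|\le\sum_{j=1}^k e^{-2\pi^2K(k-j)}\sqrt{\pi_j}\,|h_j-h_{j-1}| .$$

The right side is a convolution with a kernel of total mass $\sqrt\gamma$. Square, sum over $k$, and add the corresponding bound for $k<0$. Since the variance is at most $\sum_k\pi_k(h_k-h_0)^2$, this proves (8). Taking $h_k=k$ also gives $\operatorname{Var}n_e\le\gamma$.

The formula for $G$ makes sense for all real $u$, and $\partial G/\partial u_e=2\pi K\operatorname{Cov}_u(F,n_e)$. The projection $P$ can only shorten this gradient. Writing $\operatorname{Var}_e$ for the variance over $n_e$ alone, we obtain

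$$\mathcal E_J(G)\le(2\pi K)^2\gamma\sum_e\langle\operatorname{Var}_eF\rangle .$$

Now apply (8) and use

$$\int du\,\min[W(u,n),W(u,n+\delta_e)]\le\min[\Pi(n),\Pi(n+\delta_e)].$$

The result is

$$\sum_e\langle\operatorname{Var}_eF\rangle\le\gamma\,\mathcal E(F),\qquad \mathcal E_J(G)\le c_1\,\mathcal E(F).\tag{9}$$

Equations (3), (7) and (9) give the bounds on $\rho$.

For the relaxation times, split each variance into the variance of the conditional average and the mean conditional variance. For $F$, the first part is at most $\tau_Jc_1\mathcal E(F)$. The second is at most $\sum_e\langle\operatorname{Var}_eF\rangle\le\gamma\mathcal E(F)$, by independence of the $n_e$. For $G$, the first part is at most $\tau c_2\mathcal E_J(G)$. The second is at most $\mathcal E_J(G)/K$, by the Gaussian Poincaré inequality. This completes the proof of (6).

The proof works in any dimension, and also for finite $\lambda$. In that case $u$ runs over all bond fields, $P$ is dropped from (4), and the inductive energy $\frac12K\lambda^2|\operatorname{curl}u|^2$ is added to $U$ and to $-\ln W$. Integrating over $u$ gives (1). The Gaussian is now centered at $2\pi My$ and has covariance $M/K$, where $M=(1+\lambda^2\operatorname{curl}^T\operatorname{curl})^{-1}$. Since $\|M\|\le1$, all constants are unchanged. No size dependent factor therefore separates Monte Carlo time from the time of the circuit.

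We return to $\lambda=\infty$ and consider model E. Give each site a capacitance $c$ to ground and a charge $m_x$, with $\sum_xm_x=0$. If $P_0$ projects on uniform fields, the equations of motion are

$$\dot u=\frac{\nabla m}{c}+P_0(-I+\sqrt2\eta),\qquad \dot m=-\nabla^T\Big(I+\frac{\nabla m}{c}-\sqrt2\eta\Big).\tag{10}$$

Here a conserved density drives the phase, so this is a lattice version of model E. Its stationary weight is $e^{-U-|m|^2/2c}$, and Eq. (4) is its overdamped limit $c\to0$. For all $c$, $L$ and $T$ its resistivity obeys

$$\rho_E\le\rho_J\le c_1\rho .\tag{11}$$

The first inequality is analogous to one of Hairer and Pavliotis for a particle in a periodic potential [13].

To prove it, let $\phi$ solve $(s-\mathcal L)\phi=b=-a\cdot I$. Define

$$Y=a+P_0\partial\phi+\nabla(\partial\phi/\partial m),\qquad D_s=\langle a\cdot Y\rangle .$$

The first formula in (3) still holds, with time reversal including $m\to-m$. It gives $D=\lim_{s\downarrow0}D_s$. Multiply the equation for $\phi$ by a function $f(u)$, or by $\phi$, and integrate by parts:

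$$\langle\partial f\cdot Y\rangle+s\langle f\phi\rangle=0,\qquad \langle|Y|^2\rangle+s\langle\phi^2\rangle=D_s .$$

It follows that

$$D_s=\langle(a+\partial f)\cdot Y\rangle+s\langle f\phi\rangle\le D_s^{1/2}\,[\mathcal E_J(A+f)+s\langle f^2\rangle]^{1/2}.$$

Letting $s\downarrow0$ and minimizing over $f$ proves (11). The exponent of the LLM thus cannot exceed the resistance exponent of (10).

We can now calculate $z$. By (6) it is enough to treat the junction network, which has a symmetry that model E lacks. Its equations are unchanged when all phases are rotated by the same arbitrary function of time. In terms of the order parameter $\psi$ and the electric potential $\varphi$, the leading coarse grained equations with this symmetry are

$$(\partial_t-i\varphi)\psi=-\Gamma\frac{\delta\mathcal H}{\delta\psi^*}+\text{noise},\qquad \nabla\cdot(\sigma\nabla\varphi+j+\text{noise})=0 .\tag{12}$$

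Here $\mathcal H=\int(|\nabla\psi|^2+r|\psi|^2+u_4|\psi|^4)$ and $j=2\operatorname{Im}\psi^*\nabla\psi$. The symmetry fixes the coefficient of $i\varphi\psi$ and forbids a charging term $c\,\partial_t\varphi$. The further symmetry $u\to-u$ makes $\Gamma$ real, and energy is not conserved.

With the charging term, (12) would be model E with the ratio of relaxation rates $w=c\Gamma/\sigma$. The LLM is therefore held by symmetry on the surface $w=0$. The usual derivation of $z=d/2$ requires a fixed point with $0<w<\infty$ [14], and does not apply.

Eliminating $\varphi$ leaves a reversible process. Its Dirichlet form is that of model A plus $\sigma^{-1}\langle QF\cdot(-\Delta)^{-1}QF\rangle$, where $Q(x)$ generates phase rotations at $x$. The new coupling is $f_0=K_d/\Gamma\sigma$, with $K_d$ the area of the unit sphere divided by $(2\pi)^d$. We first take $u_4=0$ and $r=1$. We write $E_p=p^2+1$, and $\int_p$ for $\int p^{d-1}dp$ times the angular average. Then

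$$X\equiv\int_pE_p^{-2}=\frac1\epsilon-\frac12+O(\epsilon),\qquad \int_p\frac1{p^2E_p}=\frac1\epsilon+O(\epsilon).$$

By (3), the conductivity is $\sigma$ plus the maximum, per volume, of $2\langle F\int j_x\rangle-\mathcal E(F)$. At lowest order the maximizer has the coefficient $p_x/\Gamma E_p$ for each $|\psi_p|^2$. Evaluating the new term of $\mathcal E$ on it gives the next order:

$$\frac{\sigma_{\rm eff}}\sigma=1+\frac{f_0X}2-\frac{f_0^2}{d}\int_p\!\int_{p'}\frac{|p/E_p-p'/E_{p'}|^2}{(p-p')^2E_pE_{p'}} .\tag{13}$$

The numerator equals $(p-p')^2/E_pE_{p'}-(p^2-p'^2)^2/E_p^2E_{p'}^2$. The double integral is therefore $X^2-1/2\epsilon+O(1)$.

The kinetic coefficient is the minimum, per volume, of $\mathcal E(F)$ subject to $\langle\delta F/\delta\psi\rangle=1$. Second order perturbation theory in the cubic drift $i\varphi\psi$ gives

$$\frac{\Gamma_{\rm eff}}\Gamma=1+\frac{f_0}\epsilon-f_0^2\int_{p_1}\!\int_{p_2}\frac{V_1^2+V_1V_2}{E_1E_2E_3(E_1+E_2+E_3)},\tag{14}$$

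where $p_1+p_2+p_3=0$, $V_1=(p_2^2-p_3^2)/p_1^2$ and $V_2=(p_1^2-p_3^2)/p_2^2$.

The only subdivergence is at large $p_2$ with $p_1$ fixed. It is removed by subtracting $2(p_1\cdot p_2)^2/[p_1^4E_1(p_2^2+E_1)^3]$, whose integral is $1/4\epsilon^2-1/8\epsilon+O(1)$. The remainder has the pole $\kappa/2\epsilon$, where $\kappa$ is its massless four dimensional $p_2$ integral at $|p_1|=1$. Put $y=(p_2+p_1/2)^2$ and $S=2y+\frac32$. The angular average of the massless integrand of (14) is

$$\Phi(y)=\begin{cases}[16y-16+8/(S-1)]/S,&y<\frac14,\\ [1+2/(S-1)]/(yS),&y>\frac14.\end{cases}$$

Hence

$$\kappa=\int_0^\infty\frac{y\,dy}2\Big[\Phi(y)-\frac{y}{2(y+1)^3}\Big]=\frac{27\ln\frac43-5}4 .$$

The terms of order $f_0u_4$ only shift $r$. The remaining ones vanish because the current vertex is odd in $p$ and $V_1$ is odd under $p_2\leftrightarrow p_3$. The term of order $u_4^2$ is that of model A [15]. With the renormalized coupling defined by $f_0=f(1+3f/2\epsilon+\dots)$, minimal subtraction gives at the static fixed point

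$$\frac{d\ln\sigma}{dl}=\frac f2+\frac{f^2}8,\qquad \frac{d\ln\Gamma}{dl}=f-\frac{27\ln\frac43-6}4f^2-\frac{6\ln\frac43-1}{50}\epsilon^2,\tag{15}$$

$$\frac{d\ln f}{dl}=\epsilon-\frac{d\ln\Gamma}{dl}-\frac{d\ln\sigma}{dl},\tag{16}$$

where $e^l$ is the length scale. The model A point $f=0$ is unstable. The stable fixed point is $f^*=\frac23\epsilon+0.1035\epsilon^2$, and there $z=2-d\ln\Gamma/dl$ is

$$\boxed{\;z=2-\frac23\epsilon+\Big(\frac{26}{25}\ln\frac43-\frac{259}{1350}\Big)\epsilon^2+O(\epsilon^3).\;}\tag{17}$$

By (16), $\sigma$ grows with the exponent $z+2-d$, so $R\sim L^{-z}$ with this same $z$.

The fixed point itself is known. It is the weak scaling fixed point of model E, found at two loops by De Dominicis and Peliti [16]. What is new is that it governs the LLM, and does so whether or not it is stable against $w\neq0$. Its stability exponent is defined by $w\sim e^{-\omega_wl}$. Since $c$ is not renormalized, $\omega_w=(z+2-d)-(2-z)$. To all orders, therefore,

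$$z=\frac{d+\omega_w}2 .\tag{18}$$

In three dimensions the series (17) gives $z=1.44$. Solving (15) and (16) directly at $\epsilon=1$ gives $f^*=0.82$ and $z=1.49$. Both are close to the measured values. Analyses of superfluid helium find $\omega_w$ to be very small, of order $0.01$ [17]. Through (18), this explains why a purely dissipative vortex model appears to have the exponent of model E.

Finally we show, without perturbation theory, that the resistivity vanishes at the transition in $d=3$. This is the criterion by which Ref. [2] located $T_c$. Let $C(x)=\langle\cos(\theta_x-\theta_0)\rangle$ in the infinite Villain model. Let $T_c$ be the infimum of the temperatures at which $\sum_xC(x)<\infty$, and let $|x|$ be the maximum norm. We prove that for $T>T_c$

$$\limsup_{L\to\infty}\rho\lesssim\frac{c_2}{T\ln(1+B)},\qquad B=\sum_x\frac{C(x)}{1+|x|},\tag{19}$$

and that $B\to\infty$ as $T\downarrow T_c$. The sign $\lesssim$ hides only numerical constants.

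We use three known static facts. They rest on correlation inequalities for plane rotators. These carry over to the Villain model, whose bonds are limits of rotator bonds in series [18].

(i) For $T>T_c$ the translation invariant Gibbs state is unique [19,20]. Local averages on the torus therefore converge to it.

(ii) At $T_c$, in any cube with free boundaries, the correlations between the center and the boundary sites sum to at least 1 [19].

(iii) The Ginibre and Lebowitz inequalities [21] say that correlations increase with the couplings, and that

$$0\le\operatorname{Cov}[\cos(\theta_x-\theta_{x'}),\cos(\theta_y-\theta_{y'})]\le\tfrac12[C(x-y)C(x'-y')+C(x-y')C(x'-y)].$$

By (ii) and monotonicity, $\liminf_{T\downarrow T_c}\sum_{|x|=N}C(x)\ge1$ for each $N$. Hence $B\to\infty$. By (iii) and the positive definiteness of $C$, any kernel $h$ obeys

$$\operatorname{Var}\sum h_{xx'}\cos(\theta_x-\theta_{x'})\le\sum|h_{xx'}||h_{yy'}|\,C(x-y)\,C(x'-y').\tag{20}$$

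We also need the sliding scale infrared bound of Aizenman and Duminil-Copin [22]. With $\chi_j=\sum_{|x|\le2^j}C(x)$ it reads

$$\chi_i\lesssim4^{i-j}\chi_j\qquad(i\ge j).\tag{21}$$

Their argument adapts to our model as follows. Reflection positivity in site planes and bond planes makes $\hat C(p)$ a positive mixture of functions $(1-\mu^2)/(1+\mu^2-2\mu\cos p_1)$, with $0\le\mu<1$. So $\hat C$ decreases in each $|p_\alpha|$. Moreover $(1-\cos t)g(t)$ increases on $[0,\pi]$, where $g(t)=\hat C(t,0,0)$.

Reflections in the diagonal planes $x_1-x_2=0$ and $x_1-x_2=1$ show in the same way that $\hat C(p)+\hat C(p+(\pi,\pi,0))$ decreases in $|p_1-p_2|\le\pi$ at fixed $p_1+p_2$. For $0\le p_1,p_2\le\pi/2$ the second term is the smaller, so $\hat C(p_1+p_2,0,p_3)\le2\hat C(p)$. Using this twice gives $g(3t)\le4\hat C(t,t,t)$ for $t\le\pi/4$. Altogether,

$$\hat C(p)\lesssim g(2^{-j})\,(1+4^{-j}|p|^{-2})\ \text{ for all }p,\qquad \hat C(p)\gtrsim g(2^{-j})\ \text{ for }|p|\le2^{-j-1}.$$

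Let $t_j(x)=\prod_\alpha(1-2^{-j}|x_\alpha|)_+$. Its Fourier transform is nonnegative, has mean 1 and is at most $8^j$. It is $\gtrsim8^j$ for $|p|\le\pi2^{-j}$. Since $\sum t_jC\le\chi_j\le8\sum t_{j+1}C$, the last display shows that $\chi_j$ is comparable to $g(2^{-j})$. Equation (21) follows.

Now insert in (3) the trial function

$$G=A-\sum_{x,r}k(r)\sin(\theta_{x+r}-\theta_x),$$

with $k$ odd and of finite range. Phase differences are sums of $u$ along short paths. Quadratic trial functions of this kind are familiar from proofs of superdiffusion [23].

Suppose first that $\sum_rk(r)\,r\,C(r)=(1,0,0)$. Then $\partial G$ is $P$ applied to a bounded local field. In infinite volume this field has zero mean and, by (iii), summable correlations. Its spectral measure thus has no atom at $p=0$, which is the only discontinuity of the symbol of $P$. By (i),

$$\frac{\mathcal E_J(G)}{L^3}\to\|k\|^2\equiv\int\frac{d^3p}{(2\pi)^3}\,\frac{S_k(p)}{\sum_\alpha(2-2\cos p_\alpha)} .$$

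Here $S_k$ is the structure factor of the zero mean field $Q_x=2\sum_rk(r)\cos(\theta_{x+r}-\theta_x)$. For any $k$ odd in $r_1$ and even in $r_2$ and $r_3$, rescaling gives

$$\limsup_{L\to\infty}T\rho_J\le\frac{\|k\|^2}{N_k^2},\qquad N_k=\sum_rk(r)\,r_1\,C(r).\tag{22}$$

Splitting the $p$ integral into dyadic shells, we also have

$$\|k\|^2\lesssim\sum_{i\ge0}\|k\|_i^2,\qquad \|k\|_i^2=16^{-i}\operatorname{Var}\sum_xt_i(x)Q_x .$$

Put $s_j=2^{-j}\chi_j$, $B_j=\sum_{i\le j}s_i$, $\alpha_j=s_j/B_j$ and $\Sigma=\sum_{j=0}^J\alpha_j$. We choose

$$k=\sum_{j=0}^Jk_j,\qquad k_j(r)=\frac{\alpha_j\operatorname{sgn}r_1}{2^j\chi_j}\,\mathbf 1(|r|\le2^j).$$

For the scales $j\ge i$, apply (20) with $h_{xx'}=2t_i(x)\sum_{j\ge i}k_j(x'-x)$. The $j$th term is supported in $|x|\le2^i$, $|x'|\le2^{j+1}$. The sum over $x,y$ is $\lesssim8^i\chi_i$. For scales $j\le j'$, the sum over $x',y'$ is $\lesssim8^j\chi_{j'}$. Hence

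$$\Big\|\sum_{j\ge i}k_j\Big\|_i^2\lesssim s_i\sum_{j'\ge j\ge i}\frac{\alpha_j}{s_j}\,\alpha_{j'}\,2^{j-j'} .$$

Since $\sum_{i\le j}s_i=s_j/\alpha_j$, the sum of these terms over $i$ is $\lesssim\Sigma$.

For $j<i$, use the oddness of $k_j$ to take $h_{xx'}=k_j(x'-x)[t_i(x)-t_i(x')]$. The bracket is $O(2^{j-i})$ and vanishes unless $|x|\le2^{i+1}$. By positive definiteness, the sum over $x',y'$ at fixed $x,y$ is $\lesssim8^j\chi_j$. Together with (21) this gives

$$\|k_j\|_i^2\lesssim\alpha_j^2\,8^{j-i}\chi_i/\chi_j\lesssim\alpha_j^2\,2^{j-i}.$$

Therefore $\sum_i(\sum_{j<i}\|k_j\|_i)^2\lesssim\sum_j\alpha_j^2\le\Sigma$. Combining the two ranges, $\|k\|^2\lesssim\Sigma$.

For the denominator of (22), keep only the shell $2^{j-1}<|r|\le2^j$ in $k_j$. Cubic symmetry gives

$$N_k\ge\frac16\sum_{j=1}^J\frac{s_j-s_{j-1}/2}{B_j}\ge\frac16\sum_{j=1}^J\Big(\alpha_j-\frac{\alpha_{j-1}}2\Big)\ge\frac{\Sigma-2}{12}.$$

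Thus $\limsup T\rho_J\lesssim1/\Sigma$, where for $\Sigma<4$ we use $T\rho_J\le1$. By (21) the ratios $B_j/B_{j-1}$ are bounded, so $\ln(B_j/B_{j-1})\lesssim\alpha_j$. Since $B_0\le27$ and $\alpha_0=1$, it follows that $\ln(1+B_J)\lesssim\Sigma$. Finally $\lim_JB_J\ge B$, and (6) gives (19).

We have shown that vortex loop Monte Carlo dynamics and shunted junction dynamics have the same dynamical exponent at every screening length. The value $z\approx2.7$ found for strong screening [4] therefore also belongs to a junction network, one with inductances. Without screening the resistivity vanishes continuously as $T\downarrow T_c$, and the renormalization group gives $z=(d+\omega_w)/2$. The rigorous bound (19) is only logarithmic, and two loops are not enough to fix the sign of $z-\frac32$ in three dimensions. By (18) that sign also decides between weak and strong scaling at the superfluid transition. The data of Refs. [2] and [4] correspond to $\omega_w=0.02\pm0.06$ and $-0.10\pm0.10$, so a more accurate vortex simulation would bear directly on that question.

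---

[1] D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[2] H. Weber and H. J. Jensen, Phys. Rev. Lett. **78**, 2620 (1997).

[3] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[4] J. Lidmar, M. Wallin, C. Wengel, S. M. Girvin, and A. P. Young, Phys. Rev. B **58**, 2827 (1998).

[5] L. M. Jensen, B. J. Kim, and P. Minnhagen, cond-mat/9912325; Phys. Rev. B **61**, 15412 (2000).

[6] G. A. Williams, Phys. Rev. Lett. **82**, 1201 (1999).

[7] V. Aji and N. Goldenfeld, Phys. Rev. Lett. **87**, 197003 (2001).

[8] F. S. Nogueira and D. Manske, Phys. Rev. B **72**, 014541 (2005).

[9] J. Villain, J. Phys. (Paris) **36**, 581 (1975).

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles*, Springer (1991).

[11] B. J. Kim, P. Minnhagen, and P. Olsson, Phys. Rev. B **59**, 11506 (1999).

[12] C. Garban and A. Sepúlveda, arXiv:2012.01400.

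[13] M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).

[14] B. I. Halperin, P. C. Hohenberg, and E. D. Siggia, Phys. Rev. B **13**, 1299 (1976).

[15] B. I. Halperin, P. C. Hohenberg, and S.-K. Ma, Phys. Rev. Lett. **29**, 1548 (1972).

[16] C. De Dominicis and L. Peliti, Phys. Rev. B **18**, 353 (1978).

[17] V. Dohm, Phys. Rev. B **44**, 2697 (1991).

[18] M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498; L. D'Alimonte and P. Lammers, arXiv:2603.28734.

[19] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[20] J. Bricmont, J. R. Fontaine, and L. J. Landau, Commun. Math. Phys. **56**, 281 (1977); A. Messager, S. Miracle-Solé, and C. Pfister, *ibid.* **58**, 19 (1978).

[21] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); F. Dunlop, *ibid.* **49**, 247 (1976); J. Bricmont, J. Stat. Phys. **17**, 289 (1977).

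[22] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[23] C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).
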